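# Critical dipole strength for superfluidity of a trapped Fermi gas at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized BCS equation for single-component dipolar fermions in a harmonic trap of any shape, at weak coupling and large particle number, keeping all partial waves. We prove that there is a critical line on whose two sides the ratio of $T_c$ to the trap frequency tends to infinity and to zero, and we find $T_c$ on the paired side. The line is fixed by the ground-state energy in an anisotropic logarithmic potential. An explicit formula gives this energy to within $0.095$ for every trap. The critical dipole strength is smallest at a finite aspect ratio, and the limiting order parameter does not change sign.

---

Gases of fermionic polar molecules are now cold enough to show Pauli blocking and a deformed Fermi surface [1], and their superfluid phase is being sought [2]. For the uniform gas, Baranov, Mar'enko, Rychkov and Shlyapnikov [3] found $T_c^0=C_0\mu e^{-1/g}$, with $g=12nd^2/\pi\mu$ and $C_0\approx1.44$. Here $n$ is the density, $d$ the dipole moment and $\mu$ the chemical potential. The exchange field modifies this estimate [4].

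A trap suppresses pairing. Baranov, Dobrek and Lewenstein [5,6] predicted a critical value of $\Gamma=3g$ that depends on the aspect ratio $\lambda=(\omega_z/\omega_\rho)^{1/2}$. They kept one $p$-wave channel, used WKB wave functions, and computed the critical line numerically for two particle numbers. Analytic results exist for a slab and for shallow traps, where the Ginzburg–Landau expansion applies [6,7]. This theory omits the mean field, as the review [8] notes. Rigorous work covers the uniform gas [9] and weak external potentials, which shift $T_c$ only slightly [10].

In this Letter we derive the weak-coupling phase diagram from the full quantum gap equation, with no WKB approximation and no truncation of partial waves. The result covers all particle numbers as $N\to\infty$, all trap shapes and dipole orientations, and the whole crossover from $T_c\approx T_c^0$ to the loss of pairing. We then add the mean field by a first-order calculation, which is not part of the theorem.

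We set $\hbar=k_B=2m=\mu=1$. The trap is $U(\mathbf r)=\frac14\sum_j\omega_j^2r_j^2$, where $\omega_j=\omega a_j$ and $A=\mathrm{diag}(a_j)$ has unit determinant. The interaction is $GV$, with $G=d^2$ and
$$V(\mathbf r)=[1-3(\hat{\mathbf d}\cdot\hat{\mathbf r})^2]\,r^{-3}h(r/r_0).$$
The smooth cutoff $h$ rises from 0 to 1 on $[1,2]$, and $r_0$ is small and fixed.

Let $H_i=p_i^2+U(\mathbf r_i)-1$. In center-of-mass variables $\mathbf R,\mathbf K$ and relative variables $\mathbf r,\mathbf p$,
$$E=\tfrac12(H_1+H_2)=E_c+p^2+\tfrac14U(\mathbf r)-1,\qquad E_c=\tfrac14K^2+U(\mathbf R),$$
$$\Omega=H_1-H_2=2\mathbf K\cdot\mathbf p+\tfrac12\sum_j\omega_j^2R_jr_j .$$
The gap equation is $\Delta=-GVL_T\Delta$, with
$$L_T=\frac{\tanh\frac{H_1}{2T}+\tanh\frac{H_2}{2T}}{2(H_1+H_2)}=\frac{\sinh(E/T)}{2E\,[\cosh(E/T)+\cosh(\Omega/2T)]}.\tag1$$
The normal state is *unstable* if $L_T^{-1}+GV$ has negative spectrum on antisymmetric functions. Instability persists when $L_T$ or $G$ is increased. We let $T_c$ be the supremum of the unstable temperatures, or zero if there are none. The bulk value $T_c^0$ is defined in the same way with $L_T$ replaced by $\chi_T(p^2-1)$, where $\chi_T(E)=\tanh(E/2T)/2E$.

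We first need the interaction on the Fermi sphere. Write $V=Sw^2$ with $S=\pm1$ and $w=|V|^{1/2}$. For a local chemical potential $0<\nu\le1$ put
$$(F_\nu f)(\mathbf n)=\frac{\nu^{1/4}}{2\pi}\int e^{-i\sqrt\nu\,\mathbf n\cdot\mathbf r}\,wf\,d\mathbf r ,$$
and put $F_\nu=0$ for $\nu\le0$. The sphere carries the normalized average $\langle\cdot\rangle_{\mathbf n}$. The operator $\mathcal V_\nu=-F_\nu SF_\nu^*$ acts on odd functions and has the kernel
$$-\pi^{-1}\sqrt\nu\,[(\hat{\mathbf d}\cdot\hat{\mathbf k})^2-\tfrac13]\,\tilde h(r_0k),\qquad \mathbf k=\sqrt\nu(\mathbf n-\mathbf n'),$$
where $\tilde h(k)=1+O(k^2)$ is entire.

Take $r_0=0$, and let $u=\hat{\mathbf d}\cdot\mathbf n$ and $\delta=|u-u'|$. The $m$th azimuthal component of $(\hat{\mathbf d}\cdot\hat{\mathbf k})^2$ is $\frac12\delta\rho^{|m|}$, where
$$\rho^2=\frac{1-uu'-\delta}{1-uu'+\delta}\le\Big(\frac{2-\delta}{2+\delta}\Big)^2 .$$
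For $m=0$ the odd eigenfunctions are $\sin[(2s+1)\pi u/2]$, with eigenvalues $-2/[\pi(2s+1)]^2$ [3]. For $m\ne0$ the kernel is at most $3-2\sqrt2<2/\pi^2$. Hence the top eigenvalue $e(\nu)=2\sqrt\nu/\pi^3$ of $\mathcal V_\nu$ is simple, with eigenfunction $\sqrt2\sin(\pi u/2)$.

For small $r_0$ this eigenvalue remains simple and increasing in $\nu$. Let $\varphi$ be its real normalized eigenfunction at $\nu=1$, and set $e=e(1)$, $g=Ge$ and $\kappa=e'(1)/e=\frac12+O(r_0^2)$. The spectral gap gives
$$e-\mathcal V_\nu\ge c\,\big[\min(1-\nu,1)+1-|\varphi\rangle\langle\varphi|\big]\qquad(\nu\le1).\tag2$$

The trap enters through the variables
$$b=\omega\sqrt{\kappa/g},\qquad x_j=\tfrac12ba_jR_j,\qquad \mathbf q=-i\nabla_{\mathbf x},\qquad y=T/b,$$
in which $\kappa U(\mathbf R)/g=x^2$. With $k_y(\theta)=2\pi y/\sinh2\pi y\theta$, define
$$W_y(\mathbf q)=\Big\langle\varphi^2\!\int_0^\infty\! k_y(\theta)\,[1-\cos(\theta\,\mathbf n\cdot A\mathbf q)]\,d\theta\Big\rangle_{\mathbf n},\tag3$$
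$$\mathcal E(y)=\inf\mathrm{spec}\,(x^2+W_y),\qquad \Phi(y)=\ln y+\mathcal E(y),$$
$$\varepsilon=\inf\mathrm{spec}\,\big[-\nabla_{\mathbf q}^2+\langle\varphi^2\ln|\mathbf n\cdot A\mathbf q|\rangle_{\mathbf n}\big].\tag4$$
The integral in (3) is the familiar pair-breaking function [11], $\mathrm{Re}\,\psi^{(0)}(\frac12+iz)-\psi^{(0)}(\frac12)$, where $\psi^{(0)}$ is the digamma function and $z=\mathbf n\cdot A\mathbf q/4\pi y$.

In $\mathbf q$-space, $x^2+W_y$ is a confining Schrödinger operator, so its ground state $\psi$ is unique and positive there [12]. In $\mathbf x$-space, $\langle\psi,W_y\psi\rangle$ is a positive superposition of the numbers $\|\psi(\cdot+\theta A\mathbf n)-\psi\|^2$. These do not increase under $\psi\to|\psi|$, so $\psi(\mathbf x)\ge0$ as well.

For $y<y'$, the function $k_y-k_{y'}$ is positive and has integral $\ln(y'/y)$. Using the ground state at $y'$ as a trial state at $y$ gives
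$$\Phi(y')-\Phi(y)\ge\Big\langle\varphi^2\!\int(k_y-k_{y'})\,\langle\psi,\psi(\cdot+\theta A\mathbf n)\rangle\,d\theta\Big\rangle_{\mathbf n}>0 .$$
Moreover, $\mathrm{Re}\,\psi^{(0)}(\frac12+iz)-\ln|z|$ is integrable in $z$. Thus $\ln y+W_y$ differs from the potential in (4) by $\gamma-\ln\pi+O(y/q)$, where $\gamma$ is Euler's constant. By Hardy's inequality, $\Phi(0^+)=\varepsilon+\gamma-\ln\pi$. So $\Phi$ increases continuously and strictly from this value to infinity.

**Theorem.** *Fix $A$, $\hat{\mathbf d}$ and a small $r_0$. Let $G\to0$ and $\omega\to0$ with $b/T_c^0\to\alpha\in(0,\infty)$, and put $\alpha_c=\pi e^{-\gamma-\varepsilon}$.*

*(a) If $\alpha<\alpha_c$, then $T_c/b$ tends to the unique root of $\Phi(y)=-\ln\alpha$. In particular $T_c/\omega\to\infty$.*

*(b) If $\alpha\ge\alpha_c$, then $T_c/T_c^0\to0$. If $\alpha>\alpha_c$, then also $T_c/\omega\to0$.*

The proof has six steps. It combines the Birman–Schwinger splitting of Ref. [9] with a time representation of the kernel in the spirit of de Gennes [11]. In steps (i)–(v) we take $T/b\to y\in(0,\infty)$ and write $\ell=\ln(1/T)$.

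(i) The identity $\tanh(\xi/2T)=\frac2\pi\int_0^\infty k_T(\tau)\sin2\xi\tau\,d\tau$ gives
$$L_T=\int_0^\infty\!d\tau\,k_T(\tau)\cos\tau\Omega\int_{-2\tau}^{2\tau}\frac{d\sigma}{2\pi}\,e^{-i\sigma E}.\tag5$$
Let $P(\sigma,\tau)=e^{-i\sigma E-i\tau\Omega}=e^{-isH_1+itH_2}$, where $s,t=\tau\pm\sigma/2$. Take $|\tau|\le\tau_0=1/\max_j\omega_j$ and $|\sigma|\le2\tau_0$.

Fix the relative coordinates $\mathbf r,\mathbf r'$. By Mehler's formula, each direction contributes to the kernel of $P$ the factor
$$\frac{\omega_j}{4\pi|\sin\omega_js\,\sin\omega_jt|^{1/2}}\exp\Big[-\frac{i\omega_j}2\Big(\frac1{\sin\omega_js}-\frac1{\sin\omega_jt}\Big)R_jR_j'\Big],$$
up to phases that depend on only one of $R_j,R_j'$. This is a scaled Fourier transform. Its norm on $L^2(d\mathbf R)$ is
$$\prod_j\Big|\frac{\omega_j}{8\pi\cos\omega_j\tau\,\sin(\omega_j\sigma/2)}\Big|^{1/2}\le C|\sigma|^{-3/2}.$$
Riesz–Thorin interpolation with unitarity, followed by Hölder's inequality, gives
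$$\|vP(\sigma,\tau)v'\|\le C\|v\|_*\|v'\|_*(1+|\sigma|)^{-5/4}\tag6$$
for functions $v,v'$ of $\mathbf r$. Here $\|\cdot\|_*$ is the norm of $L^{12/5}\cap L^\infty$. The dipolar tail is admissible, since $\|w\|_*<\infty$. The same bound holds for the free propagator.

For $X=E$, $H_1$ or $H_2$ and $\Theta\ge1/\tau_0$, we use the Fejér majorant
$$\mathbf 1(|X-\xi|\le\Theta)\le2\Theta\int_{|s|<1/\Theta}(1-\Theta|s|)\,e^{-is(X-\xi)}ds .$$
Together with (6) it yields
$$\|v\,\mathbf 1(|X-\xi|\le\Theta)\,v\|\le C\Theta\|v\|_*^2 .\tag7$$
Summing over windows gives $\|w\chi_T(E)w\|\le C\ell$.

The part $\tau>\tau_0$ of (5) is bounded in modulus by $Ce^{-\pi T\tau_0}\chi_T(E)$. Since $T\tau_0\ge cg^{-1/2}$ and $\ell=O(1/g)$, it is negligible between factors $w$. We drop it from now on.

(ii) We claim that, in operator norm,
$$w\chi_T(E)w=\ell F^*F+M+o(1).\tag8$$
Here $F$ and $M$ denote $F_\nu$ and $M_\nu$ at $\nu=1-E_c$, and likewise $\mathcal V=\mathcal V_{1-E_c}$. The operator $M_\nu$ is defined by the second of the formulas
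$$F_\nu^*F_\nu=\int\frac{d\sigma}{2\pi}\,we^{-i\sigma(p^2-\nu)}w,\qquad M_\nu=\int\frac{d\sigma}{2\pi}\ln\frac2{\pi|\sigma|}\;we^{-i\sigma(p^2-\nu)}w .$$
By (6), $F_\nu$ and $M_\nu$ are uniformly bounded. They are norm continuous at $\nu=1$; for $F_\nu$ this follows by cutting off $w$ at large $r$.

To prove (8), set $\Omega=0$ in (5) and integrate over $\tau$. The weight of $e^{-i\sigma E}d\sigma/2\pi$ is $\ln[\tanh(\pi T\tau_0)/\tanh(\pi T|\sigma|/2)]$. For $|\sigma|\le\omega^{-1/2}$ it equals $\ell+\ln(2/\pi|\sigma|)+o(1)$. By (6), larger $|\sigma|$ contribute $O(\ell\omega^{1/8})$.

It remains to remove $U(\mathbf r)$ from $E$. Restricting $w$ to $r\le\omega^{-1/2}$ changes each sandwiched propagator by $O(\omega^{3/4})$. In that ball the Mehler and free kernels differ by at most $C\omega|\sigma|^{-1/2}$, while $\int w^2=O(\ell)$. After the $\sigma$-integration the two errors are $O(\ell\omega^{1/4})$ and $O(\ell^2\omega^{3/4})$. This proves (8).

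Put $f=SF_1^*\varphi$, so that $F_1f=-e\varphi$, and let $\bar M=\langle f,M_1f\rangle$. Steps (iv) and (v), with the center of mass omitted and $\ell-1/g$ held fixed, reproduce the bulk formula of Ref. [9]:
$$\ln(1/T_c^0)=1/g-\bar M/e^2+o(1).\tag9$$
That version does not involve $\omega$. We may therefore use $\ell=1/g+O(1)$ throughout.

We also set $\Delta_0=wf=Vj$, where $j(\mathbf r)=\langle\varphi e^{i\mathbf n\cdot\mathbf r}\rangle_{\mathbf n}/2\pi$. The function $j$ and its gradient are bounded. By the trace theorem [12], $(1+r)^{-s}j\in L^2$ for $s>1/2$. Hence $(1+r)^{3/4}\Delta_0\in L^1$, and $\hat\Delta_0$ is bounded and Hölder continuous of order $3/4$.

(iii) By (1), $D_T=\chi_T(E)-L_T\ge0$. For fixed $Q\ge1$, the operator $D^Q=D_T-D_{QT}$ is given by (5) with $k_T\cos\tau\Omega$ replaced by $(k_T-k_{QT})(1-\cos\tau\Omega)$. So $wD^Qw$ is bounded, by (6).

Let $\psi(\mathbf R)$ be normalized, possibly dependent on $G$, with $\langle\min(E_c,1)\rangle_\psi=O(g)$. We claim that
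$$\langle\psi\otimes\Delta_0,\,D^Q\,\psi\otimes\Delta_0\rangle=e^2\langle\psi,W^Q\psi\rangle+o(1),\qquad W^Q=W_y-W_{Qy}.\tag{10}$$
Since $E_c\ge U(\mathbf R)$ and $z/(1+z)$ is operator monotone, the densities $|\psi(\mathbf x)|^2$ are tight. By (6) and dominated convergence, it suffices to treat fixed $\sigma$ and fixed $\theta=b\tau\neq0$.

For these, $e^{-i\sigma E}\psi\otimes\Delta_0=\psi\otimes\Delta_\sigma+o(1)$, where $\Delta_\sigma=e^{-i\sigma(p^2-1)}\Delta_0$. On functions of $(\mathbf R,\mathbf p)$, the operator $e^{-i\tau\Omega}$ is exactly transport along the classical oscillator flow. We trade $\mathbf p$ for the initial position $\mathbf x'$ of the trajectory. The matrix element of $e^{-i\tau\Omega}$ becomes a quadratic form in $\psi$ with kernel
$$\hat\Delta_0(\mathbf p)^*\,\hat\Delta_\sigma(\mathbf p')\prod_j\frac{\omega}{2\pi b|\sin\omega_j\tau|},$$
$$p_j=\frac{\omega(x_j\cos\omega_j\tau-x_j')}{b\sin\omega_j\tau},\qquad p_j'=\frac{\omega(x_j-x_j'\cos\omega_j\tau)}{b\sin\omega_j\tau}.$$
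As $\omega_j\tau=O(\sqrt g)$, these kernels are bounded and converge pointwise to the kernel of
$$\int\frac{d\mathbf p}{(2\pi)^3}\,|\hat\Delta_0(\mathbf p)|^2\,e^{-i\sigma(p^2-1)-i\theta\,\mathbf p\cdot A\mathbf q}.$$
The convergence therefore holds in Hilbert–Schmidt norm on bounded sets. All these operators have norm at most $\|\Delta_0\|^2$, so tightness makes the convergence uniform in $\psi$. The $\sigma$-integral puts $\mathbf p$ on the Fermi sphere, where $\hat\Delta_0/2\pi=-e\varphi$. This proves (10).

(iv) We show that instability implies $\Phi(y)\le-\ln\alpha$. Replace $L_T$ by the larger kernel $L'=\chi_T(E)-D^Q$. By (8),
$$wL'w=\ell F^*F+Y,\qquad Y=M-wD^Qw+o(1),$$
and $Y$ is bounded. Instability means that $S+G'wL'w$ is not invertible for some $G'\le G$. Equivalently, $1$ lies in the spectrum of
$$-G'\ell\,F(S+G'Y)^{-1}F^*=G'\ell\,[\mathcal V+G'FSYSF^*+O(G^2)].$$
Since $\mathcal V\le e$ and $g\ell=1+O(g)$, this forces $G'=G+O(G^2)$. Expanding $1/G\ell$, we obtain a normalized $\Psi(\mathbf R,\mathbf n)$ such that
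$$G^{-1}\langle\Psi,(e-\mathcal V)\Psi\rangle-\langle\Xi,Y\Xi\rangle\le e^2(\ell-1/g)+o(1),\qquad\Xi=SF^*\Psi .\tag{11}$$
In particular $\langle\Psi,(e-\mathcal V)\Psi\rangle=O(G)$. By (2), $\Psi=\psi\otimes\varphi+o(1)$ with $\psi$ as in (iii), and so $\Xi=\psi\otimes f+o(1)$. Then (10) gives
$$\langle\Xi,Y\Xi\rangle=\bar M-e^2\langle\psi,W^Q\psi\rangle+o(1).$$

Write $[z]_Q=z/(1+z/Q)$, which is operator monotone. Because $e(\nu)$ increases, with slope $\kappa e$ at $\nu=1$,
$$\frac{e-\mathcal V}{Ge^2}\ge(1-o(1))\,[\kappa E_c/g]_Q\ge(1-o(1))\,[x^2]_Q .$$
With (9), inequality (11) becomes
$$\inf\mathrm{spec}\,\big([x^2]_Q+W^Q\big)\le-\ln(\alpha y).\tag{12}$$

Now let $Q\to\infty$. The two terms increase pointwise to $x^2$ and $W_y$, and at infinity they tend to $Q$ and $\ln Q$. Near-minimizers are thus tight in both $\mathbf x$ and $\mathbf q$, hence precompact. By Fatou's lemma the left side of (12) tends to $\mathcal E(y)$. This gives $\Phi(y)\le-\ln\alpha$.

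(v) Conversely, suppose $\Phi(y)<-\ln\alpha$. Take a normalized Schwartz function $\psi(\mathbf x)$ with $\langle x^2+W_y\rangle<-\ln(\alpha y)$. Put $\Xi=\psi\otimes f$, $\Delta=w\Xi$ and $B=wL_Tw$. The expectation of $L_T^{-1}+GV$ in the state $L_T\Delta$ is
$$I=\langle\Xi,B\Xi\rangle+G\langle B\Xi,SB\Xi\rangle .$$

We first bound the term $D_{QT}$, which was discarded in (iv). Formula (1) gives
$$D_{T'}=\chi_{T'}(E)\,\frac{\cosh(\Omega/2T')-1}{\cosh(E/T')+\cosh(\Omega/2T')}\le\frac{C|\Omega|}{E^2+T'^2}.$$
To check the inequality, treat separately $|\Omega|\le2T'$, and $|\Omega|>2T'$ with $|E|\le|\Omega|$ or $|E|>|\Omega|$.

By the properties of $j$, the vector $\Omega\Delta$ is $(1+r)^{-4/3}$ times a vector of norm $O(b)$. By (7), $\|v\,T'(E^2+T'^2)^{-1}v\|\le C\|v\|_*^2$. We apply this with $T'=QT$, for $v=w$ and for $v=(1+r)^{-4/3}$. The result is $\|wD_{QT}\Delta\|\le Cb/QT=O(1/Q)$.

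Hence $B\Xi=\ell F^*\Psi+\beta$, where $\Psi=F\Xi$, the vector $\beta$ is bounded, and
$$\langle\Xi,\beta\rangle=\bar M-e^2\langle W^Q\rangle+O(1/Q)+o(1).$$
The Hölder continuity of $\hat\Delta_0$ gives $\Psi=-e\,\psi\otimes\varphi+O(G^{3/4})$, and so $SF^*\Psi=-e\Xi+o(1)$. Substituting into $I$,
$$I=\ell(1-g\ell)\|\Psi\|^2+G\ell^2\langle\Psi,(e-\mathcal V)\Psi\rangle-\mathrm{Re}\langle\Xi,\beta\rangle+o(1).$$
The form $e-\mathcal V$ is nonnegative. On $\psi\otimes\varphi$ it equals $\kappa e\langle E_c\rangle+O(G^2)=eg\langle x^2\rangle+O(G^2)$. By the Schwarz inequality, the error in $\Psi$ changes it by $O(G^{5/4})$. Using (9),
$$I=e^2\big[\ln(\alpha y)+\langle x^2+W^Q\rangle\big]+O(1/Q)+o(1).$$
Since $W^Q\le W_y$, this is negative for large $Q$, and the gas is unstable.

For $T\ge2T_c^0$ we have $L_T\le\chi_{2T_c^0}(E)$. Instability would then give the false inequality $0\le-\ln2$, by (12) with $Q=1$. Steps (iv) and (v), applied along subsequences, now prove (a) and the first part of (b).

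(vi) It remains to exclude instability at $c\omega\le T\le T_1=yb$ when $\alpha>\alpha_c$. Here $c>0$ is any constant and $y$ is small. The constants below may depend on $c$ but not on $y$. Let $\langle x\rangle=(1+x^2)^{1/2}$ and $\tilde w=w/\langle x\rangle$.

For $|\sigma|\le|\tau|\le\tau_0$, the full Mehler kernel of $P$ is bounded by $C|\tau|^{-3}$. Interpolation in all six variables, with $\|\tilde w\|_8^2=Cb^{-3/4}$, gives $\|\tilde wP\tilde w\|\le C|b\tau|^{-3/4}$. Combining this with (6),
$$\int_{|\sigma|\le2\tau_0}\|\tilde wP(\sigma,\tau)\tilde w\|\,d\sigma\le C(1+b|\tau|)^{-1/8}.$$
Fejér majorants in both $H_1$ and $H_2$ then give
$$\|\tilde w\,\mathbf 1(|H_1-\xi|\le\Theta)\,\mathbf 1(|H_2-\xi'|\le\Theta)\,\tilde w\|\le C\Theta(\Theta/b)^{1/8}.\tag{13}$$
By enlarging the windows, (7) and (13) hold for all $\Theta\ge c\omega$.

For $\Theta/2\le\Theta'\le\Theta$, the odd function $v(\xi)=\tanh(\xi/2\Theta')-\tanh(\xi/2\Theta)$ obeys $|v|+\Theta|v'|\le Ce^{-|\xi|/\Theta}$. We insert this in (1), using the mean value theorem where $3|H_1+H_2|<\Theta+|H_1|+|H_2|$. This gives
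$$|L_{\Theta'}-L_\Theta|\le C\,\frac{e^{-|H_1|/3\Theta}+e^{-|H_2|/3\Theta}}{\Theta+|H_1|+|H_2|}.$$
Between factors $w$, the right side has norm $O(1)$, by (7). Between factors $\tilde w$, use (13) where $|H_1|,|H_2|\le k\Theta$ and (7) elsewhere. The norm is then at most $Ck(\Theta/b)^{1/8}+C/k$, and we choose $k=(b/\Theta)^{1/16}$.

Summing over dyadic $\Theta$, the difference $Z=L_T-L_{T_1}$ satisfies
$$\|w|Z|w\|=O(\ln g^{-1}),\qquad\|\tilde w|Z|\tilde w\|\le Cy^{1/16}.$$
Now repeat (iv) at the temperature $T_1$, with $Z$ added to $L'$. The expansion leading to (11) remains valid, because $G\ln^2g\to0$. Splitting $\Xi$ at $x^2=1/g$ gives
$$\langle\Xi,w|Z|w\,\Xi\rangle\le(Cy^{1/16}+o(1))\,\langle\Xi,[1+\min(x^2,1/g)]\,\Xi\rangle .$$
We have $\min(x^2,1/g)\le Cg^{-1}E_c/(1+E_c)$, and $E_c$ commutes with $F$. By (2), the new term is therefore at most $Cy^{1/16}[1+G^{-1}\langle\Psi,(e-\mathcal V)\Psi\rangle]$, which can be absorbed in (11).

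The rest of (iv) gives
$$(1-Cy^{1/16})\,\mathcal E(y)\le-\ln(\alpha y)+Cy^{1/16}.$$
Since $\mathcal E(y)=O(\ln y^{-1})$, letting $y\to0$ yields $\Phi(0^+)\le-\ln\alpha$, that is, $\alpha\le\alpha_c$. This contradiction completes the proof. ∎

We now turn to the phase diagram. Write (9) as $T_c^0=C_0e^{-1/g}$, and use $\Gamma=3g$ and the ideal-gas relation $6N=\omega^{-3}$. The condition $\alpha=\alpha_c$ becomes
$$\boxed{\;\frac3{\Gamma_c}=\frac13\ln6N+\frac12\ln\frac{\Gamma_c}{3\kappa}+\ln(\pi e^{-\gamma}C_0)-\varepsilon+o(1).\;}\tag{14}$$
By monotonicity in $G$, this line separates $T_c\gg\omega$ from $T_c\ll\omega$ at each large $N$. To leading order $\Gamma_c\simeq9/\ln N$, and the trap shape enters only through $\varepsilon$. Equivalently, the critical frequency is
$$\omega_c=\pi e^{-\gamma-\varepsilon}\sqrt{g/\kappa}\;T_c^0 .$$
For $y\gg1$, expanding (3) to second order in $\mathbf q$ recovers the Ginzburg–Landau shift of Ref. [6], to leading order in $1/g$.

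Part (b) concerns $T_c/\omega$ and does not assert that $T_c=0$. Suppose that $\mu$ lies on a degenerate level containing a pair state with $\langle V\rangle<0$. On that state $L_T^{-1}=4T$, so $T_c>0$ at every coupling. This is shell pairing [13], and the theorem confines it to $T\ll\omega$ when $\alpha>\alpha_c$.

The energy $\varepsilon$ can be enclosed for all shapes at once:
$$\varepsilon_G-0.095\le\varepsilon\le\varepsilon_G,\qquad\varepsilon_G=E_G+\tfrac12\inf_{t>0}\big[\ln\mathrm{Tr}(A^2t)+\langle\varphi^2\ln(\mathbf n\cdot t^{-1}\mathbf n)\rangle_{\mathbf n}\big].\tag{15}$$
Here $t$ runs over positive $3\times3$ matrices and $E_G=\frac12-\ln2-\frac\gamma2\approx-0.4818$. Thus $\omega_c$ is known to within 10% for every trap.

To prove (15), rescale $\mathbf q$ so that the operator in (4) becomes $-\nabla\cdot A^2\nabla+\langle\varphi^2\ln|\mathbf n\cdot\mathbf q|\rangle_{\mathbf n}$. Gaussian trial states give the upper bound.

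For the lower bound, let $\psi$ be the ground state and $t_{ij}=\langle\partial_i\psi,\partial_j\psi\rangle$. By scaling,
$$-k\,\partial_z^2+\ln|z|\ge E_1+\tfrac12\ln k\qquad(k>0),$$
where $E_1$ is the ground-state energy at $k=1$. Apply this on lines parallel to $t^{-1}\mathbf n$, with coordinate $z=\mathbf n\cdot\mathbf q$. In this direction $\|\partial_z\psi\|^2=1/(\mathbf n\cdot t^{-1}\mathbf n)$. Optimizing over $k$ gives
$$\langle\psi,\ln|\mathbf n\cdot\mathbf q|\,\psi\rangle\ge E_1-\tfrac12-\tfrac12\ln2+\tfrac12\ln(\mathbf n\cdot t^{-1}\mathbf n).$$
Average with $\varphi^2$, add the kinetic energy $X=\mathrm{Tr}(A^2t)$, and use $X\ge\frac12+\frac12\ln2X$. The result is $\varepsilon\ge\varepsilon_G-(E_G-E_1)$.

It therefore suffices to show that $E_1\ge\frac12\ln\frac73-1\approx-0.5764$. This is the statement $-\partial_z^2+\frac73(1+\ln|z|)\ge0$. We use $-\partial_z^2\ge v'-v^2$ with $v=\frac73z\ln(1+1/|z|)$, which reduces it to
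$$\ln(1+z)+\frac z{1+z}\ge\frac73\,z^2\ln^2(1+1/z)\qquad(z>0).$$
Divide by $z/(1+z)$ and put $s=1/(1+2z)$. Since $\ln(1+z)\ge2z/(2+z)$, the left side is at least $(3+5s)/(1+3s)$. The right side equals $\frac73(1-s^2)(\mathrm{artanh}\,s/s)^2$. This is at most $\frac73(1-s^2/3)$, because the Taylor coefficients $1,\frac23,\dots$ of the squared factor decrease. What remains is $6-18s+7s^2+21s^3\ge0$. It follows from $21s^3\ge12s-\frac72$ and $7s^2\ge6s-\frac97$, and (15) is proved.

Consider now a cylindrical trap with the dipoles along its axis, and let $r_0\to0$. Then $\kappa=\frac12$, $\varphi^2=1-\cos\pi u$, $a_z=\lambda^{4/3}$ and $a_\rho=\lambda^{-2/3}$. The ground state is axially symmetric, so we may restrict (15) to $t\propto\mathrm{diag}(k,k,1)$:
$$\varepsilon_G=E_G+\tfrac12\min_{k>0}\big[\ln(2\lambda^{-4/3}+\lambda^{8/3}/k)+J(k)\big],$$
$$J(k)=\int_0^1(1-\cos\pi u)\ln[1+(k-1)u^2]\,du .\tag{16}$$
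With $\Pi=kJ'(k)$, the minimum lies at $\lambda^4=2k\Pi/(1-\Pi)$, and $d\varepsilon_G/d\ln\lambda=2(\Pi-\frac13)$. The bracket is jointly convex in $\ln k$ and $\ln\lambda$, so $\varepsilon_G$ is convex in $\ln\lambda$. The table lists values obtained from the power series of $J$ in $1-k$.

| $\omega_\rho/\omega_z$ | 0.66 | 1 | 1.84 | 3.33 | 10.4 |
|---|---|---|---|---|---|
| $k$ | 1 | 0.61 | 0.30 | 0.15 | 0.04 |
| $\varepsilon_G$ | 0.11 | 0.04 | 0.01 | 0.04 | 0.24 |
| $\varepsilon_H$, Eq. (17) | 0.12 | 0 | −0.14 | −0.24 | −0.32 |

For a spherical trap, $\omega_c/(\sqrt g\,T_c^0)$ lies between about $2.39$ and $2.63$. By (15) and (16), $\varepsilon=\frac43\ln\lambda+O(1)$ for flat pancakes and $\varepsilon=\frac23\ln\lambda^{-1}+O(1)$ for long cigars. The critical strength therefore has a minimum at a finite aspect ratio, and further elongation is harmful.

The order parameter of the limiting problem is $\psi(\mathbf x)\varphi(\mathbf n)$. We showed above that $\psi$ and its Fourier transform are both nonnegative, and these properties survive as $y\to0$. So the envelope is largest at the trap center and never changes sign. Its size is of order $\sqrt g$ times the cloud radius.

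Refs. [5,6] instead found a radial sign change, at finite $N$. A possible cause is their kernel, which assigns to two oscillator states the energy difference $\sum_j\omega_j|n_{1j}-n_{2j}|$. The exact difference is $\sum_j\omega_j(n_{1j}-n_{2j})$.

Finally we include the mean field [14], under the usual assumption that many-body corrections act locally. This step is perturbative and is not covered by the proof. The mean field changes the Fermi velocity, $\varphi$, $\kappa$ and the curvature of the potential by relative amounts $O(g)$, which do not affect (14). It also changes the central density by a relative amount $O(g)$. This changes $T_c^0$ by a finite factor and must be kept.

Let $\varrho$ be the radius in units of the Thomas–Fermi radii, so that $n=n_0(1-\varrho^2)^{3/2}$. The average of the Hartree potential over the surface $\varrho=\text{const}$ is $4\pi d^2(\mathcal N-\frac13)\,n(\varrho)$. Here $\mathcal N=\langle a_z^2n_z^2/|A\mathbf n|^2\rangle_{\mathbf n}$ is the depolarization factor of the cloud. The exchange field has zero angular average and leaves the density unchanged at first order.

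At fixed $N$, the chemical potential shifts by the average of the Hartree potential with weight $(1-\varrho^2)^{1/2}$. The average of $n/n_0$ with this weight is $128/105\pi$. The Fermi energy at the center therefore changes by
$$\delta\mu_0=-4\pi n_0d^2\big(\mathcal N-\tfrac13\big)\Big(1-\frac{128}{105\pi}\Big).$$
Since $\delta\ln T_c^0=\delta\mu_0/2g\mu$ and $n_0d^2/\mu=\pi g/12$, the energy $\varepsilon$ in (14) is replaced by $\varepsilon+\varepsilon_H$, where
$$\varepsilon_H=\frac{\pi^2}6\Big(1-\frac{128}{105\pi}\Big)\Big(\mathcal N-\frac13\Big)\approx1.007\,\Big(\mathcal N-\frac13\Big).\tag{17}$$
Now $\Gamma$ refers to the central density of the ideal gas with the same $N$ and $\omega$. The constant $C_0$ absorbs the bulk many-body corrections and does not depend on the shape.

This term does not vanish at weak coupling, and near the sphere it varies faster than $\varepsilon_G$. It moves the minimum of the Gaussian estimate from $\omega_\rho/\omega_z\approx1.8$ to about $3.6$. There $\varepsilon_G+\varepsilon_H\approx-0.20$, whereas for every $\lambda\ge1$ the sum is at least $0.04$. The difference exceeds the uncertainty in (15), so the best trap is a cigar of finite elongation.

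In summary, we have proved the weak-coupling phase diagram of the linearized BCS equation for a trapped dipolar gas, with all partial waves included. The critical line is (14), and (15) gives its dependence on the trap shape. The mean field adds the term (17) at the same order. These results are asymptotic in $1/\ln N$, and we have not bounded the rate of convergence. At $N=10^6$, Eq. (14) gives $g\approx0.18$, so corrections may be appreciable for present samples.

---

**References**

[1] J. Lin *et al.*, arXiv:2606.14135; S. Biswas *et al.*, arXiv:2602.22447.

[2] T. Shi, arXiv:2609.07744.

[3] M. A. Baranov, M. S. Mar'enko, V. S. Rychkov, and G. V. Shlyapnikov, Phys. Rev. A **66**, 013606 (2002).

[4] C. Zhao *et al.*, arXiv:0910.4775.

[5] M. A. Baranov, Ł. Dobrek, and M. Lewenstein, Phys. Rev. Lett. **92**, 250403 (2004); cond-mat/0307671.

[6] M. A. Baranov, Ł. Dobrek, and M. Lewenstein, New J. Phys. **6**, 198 (2004); M. Baranov *et al.*, cond-mat/0201100.

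[7] M. A. Baranov and D. S. Petrov, Phys. Rev. A **58**, R801 (1998).

[8] M. A. Baranov, M. Dalmonte, G. Pupillo, and P. Zoller, Chem. Rev. **112**, 5012 (2012).

[9] R. L. Frank, C. Hainzl, S. Naboko, and R. Seiringer, J. Geom. Anal. **17**, 559 (2007); C. Hainzl and R. Seiringer, Phys. Rev. B **77**, 184517 (2008).

[10] R. L. Frank and C. Hainzl, arXiv:1809.08667.

[11] P. G. de Gennes, *Superconductivity of Metals and Alloys* (Benjamin, 1966); E. Helfand and N. R. Werthamer, Phys. Rev. **147**, 288 (1966).

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. II, Sec. IX.9, and Vol. IV, Sec. XIII.12.

[13] G. M. Bruun and H. Heiselberg, Phys. Rev. A **65**, 053407 (2002).

[14] K. Góral, B.-G. Englert, and K. Rzążewski, Phys. Rev. A **63**, 033606 (2001); T. Miyakawa, T. Sogo, and H. Pu, Phys. Rev. A **77**, 061603(R) (2008).
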